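\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\G}{\Gamma}
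\newcommand{\Ta}{\Theta}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\muu}{\vec{\mu}}
\newcommand{\rhoo}{\vec{\rho}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Hyperbolic sine-Gordon model: a short proof]
{A short construction of the hyperbolic sine-Gordon dynamics beyond the first threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35L71, 60H15}
\keywords{sine-Gordon equation; stochastic wave equation; Gibbs measure;
imaginary Gaussian multiplicative chaos}

\begin{abstract}
We give a short proof of Zine's theorem that the stochastic damped sine-Gordon
equation on the two-dimensional torus has invariant Gibbs dynamics past the
threshold $\be^2=2\pi$. The proof works for $0<\be^2<\frac{15}{7}\pi$, which
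contains the original range. We view the imaginary Gaussian multiplicative chaos
as a multiplication operator, and interpolate between its trivial pointwise
bound and a Hilbert--Schmidt bound. The dynamics then require a single second
moment estimate on the chaos.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hyperbolic sine-Gordon model}

Let $\T^2=(\R/2\pi\Z)^2$, let $\xi$ be a space-time white noise on
$\R_+\times\T^2$, and put
\[
\cL=\dt^2+\dt+1-\Delta .
\]
This paper concerns the stochastic damped sine-Gordon equation
\begin{equation}\label{SG}
\cL u+\gamma\sin(\be u)=\sqrt2\,\xi,\qquad (u,\dt u)|_{t=0}=(u_0,v_0),
\end{equation}
started from its Gibbs measure. Its solutions are only distributions, so the
coupling constant $\gamma$ has to be renormalized, and the problem becomes more
singular as $\be^2$ grows. Oh, Robert, Sosoe and Wang \cite{ORSW2} solved it for
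$\be^2<2\pi$. Zine \cite{Zine} crossed this threshold and reached
\begin{equation}\label{range}
0<\be^2<2\pi\Big(1+\frac{3\sqrt{241}-41}{122}\Big).
\end{equation}
Our purpose is to prove Zine's theorem by a much shorter argument.

\subsection{Setup and main result}

Write $\cH^s=H^s(\T^2)\times H^{s-1}(\T^2)$, $\jb{\cdot}=(1+|\cdot|^2)^{1/2}$ and
$e_n(x)=(2\pi)^{-1}e^{in\cdot x}$. Let $\muu$ be the law of the pair
\[
\Big(\sum_{n\in\Z^2}\frac{g_n}{\jb n}e_n,\ \sum_{n\in\Z^2}h_ne_n\Big),
\]
where $g_n,h_n$ are standard complex Gaussian variables, independent apart from
the relations $g_{-n}=\overline{g_n}$ and $h_{-n}=\overline{h_n}$.

The renormalization is that of \cite{ORSW2,Zine}. Fix a smooth, radial, radially
non-increasing function $\chi:\R^2\to[0,1]$ which is supported in the unit ball
and equals $1$ on the ball of radius $\frac12$. For real $N\ge1$, let $\Pi_N$ be
the spatial Fourier multiplier with symbol $\chi_N(n)=\chi(n/N)$, and set
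\[
\sigma_N=\frac1{4\pi^2}\sum_{n\in\Z^2}\frac{\chi_N(n)^2}{\jb n^2},\qquad
\gamma_N=e^{\frac{\be^2}2\sigma_N},\qquad
R_N(u)=\frac{\gamma_N}{\be}\int_{\T^2}\cos(\be\Pi_Nu)\,dx .
\]
For $\be^2<4\pi$, the probability measures $d\rhoo_N=Z_N^{-1}e^{R_N}d\muu$,
$N\in\N$, converge in total variation (Lemma~\ref{LEM:Gibbs}). Their limit
$\rhoo$ is the renormalized Gibbs measure. The truncated equation is
\begin{equation}\label{SGN}
\cL u_N+\gamma_N\Pi_N\sin(\be\Pi_Nu_N)=\sqrt2\,\xi,\qquad
(u_N,\dt u_N)|_{t=0}=(u_0,v_0).
\end{equation}
Random initial data are always taken independent of $\xi$.

\begin{theorem}\label{THM:main}
Let $0<\be^2<\frac{15}7\pi$. Then the renormalized version of \eqref{SG} is
almost surely globally well-posed with respect to $\rhoo$, and it preserves
$\rhoo$, in the following sense. Let $(u_0,v_0)$ have law $\rhoo$ and let $u_N$
solve \eqref{SGN}. There is a process $u$ such that, almost surely, for all
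$\eps>0$ and $T>0$,
\[
(u_N,\dt u_N)\longrightarrow(u,\dt u)\quad\text{in }C([0,T];\cH^{-\eps})
\quad\text{as }N\to\infty .
\]
For every $t\ge0$, the pair $(u(t),\dt u(t))$ has law $\rhoo$.
\end{theorem}

As $\sqrt{241}<16$, the fraction in \eqref{range} is less than
$\frac7{122}<\frac1{14}$. Thus Theorem~\ref{THM:main} contains
\cite[Theorem~1.1]{Zine}.\footnote{The endpoint in \eqref{range} is
$2.091\ldots\times\pi$, a little more than the decimal value printed in
\cite{Zine}, while $\frac{15}7=2.142\ldots$.}
The proof also identifies $u$ through a limiting equation whose solution is
unique and depends continuously on the chaos (Proposition~\ref{PROP:gwp}). One
may equally start $u_N$ from data of law $\rhoo_N$; see Remark~\ref{RMK:data}.

\subsection{Prior works}

The parabolic sine-Gordon equation is locally well-posed for $\be^2<8\pi$, by
work of Hairer and Shen \cite{HS} and Chandra, Hairer and Shen \cite{CHS}. For
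wave equations, Gubinelli, Koch and Oh treated polynomial nonlinearities in
\cite{GKO,GKO2}, and the sine nonlinearity was taken up in \cite{ORSW1,ORSW2}.

The closest work is \cite{Zine}. There Zine discovered that oscillation in time
gains half a derivative on the imaginary chaos. He proves this in physical
space, from bounds on a space-time covariance and on two of its derivatives,
which are singular along light cones. He then brings the gain into the equation
through bilinear estimates and weighted bounds for cone multipliers. Forlano and
Zine \cite{FZ} have since developed physical space methods for the sinh-Gordon
model.

We owe to \cite{Zine} the gain of half a derivative, the idea of balancing it
against a cruder bound according to frequency, and the setting of $X^{s,b}$
spaces and Strichartz estimates. We use none of the results of that paper.

\subsection{Main ideas}

\subsubsection{First order expansion}
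As in \cite{BO96,DPD,ORSW2}, take data of law $\muu$ and let $\Psi$ solve
\begin{equation}\label{Psi}
\cL\Psi=\sqrt2\,\xi,\qquad(\Psi,\dt\Psi)|_{t=0}=(u_0,v_0).
\end{equation}
Then $v_N=u_N-\Psi$ has zero initial data and satisfies
\begin{equation}\label{vN}
\cL v_N=-\Pi_N\Im\big(\Ta_Ne^{i\be\Pi_Nv_N}\big),\qquad
\Ta_N:=\gamma_Ne^{i\be\Pi_N\Psi}.
\end{equation}
The chaos $\Ta_N$ has spatial regularity about $-\frac{\be^2}{4\pi}$, uniformly
in $N$. The product in \eqref{vN} therefore calls for more than
$\frac{\be^2}{4\pi}$ derivatives on $v_N$, while the energy estimate supplies
$1-\frac{\be^2}{4\pi}$. This is the origin of the threshold $\be^2=2\pi$.

\subsubsection{Two bounds on the chaos}
Let $a>\max(\frac12,\frac{\be^2}{4\pi})$. On a bounded time interval, the
increment $W=\Ta_{2M}-\Ta_M$ satisfies
\begin{equation}\label{two}
|W|\les M^a\qquad\text{and}\qquad\E|\F W(\tau,n)|^2\les M^{2a-3}
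\quad\text{for all }(\tau,n),
\end{equation}
where $\F$ is the space-time Fourier transform. The first bound is trivial,
since $|\Ta_N|=\gamma_N$. The second follows from the Cauchy--Schwarz inequality
and an upper bound on the covariance of $\Pi_N\Psi$ which involves the time
separation only.

\subsubsection{The chaos as an operator}
Consider multiplication by $W$, from a set $B$ of space-time frequencies to
another such set $A$. By \eqref{two}, its operator norm is $O(M^a)$ and its
expected Hilbert--Schmidt norm is $O(M^{a-3/2}|A|^{1/2}|B|^{1/2})$. Only the
measures of $A$ and $B$ appear, so the geometry of the light cone plays no part.
A geometric mean of the two bounds shows that multiplication by $\Ta_N$
converges as an operator
\[
H^{\kk}(\R\times\T^2)\longrightarrow X^{-b,-b},\qquad\kk>a,\quad b>\tfrac23a .
\]
The output thus loses $\frac23a$ spatial derivatives rather than $a$. This one
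estimate handles all frequency interactions. What remains is to bound
$v\mapsto e^{i\be v}$ in $H^\kk$, which we do with finite differences.

Hilbert--Schmidt bounds for random operators go back to Bourgain \cite{BO96};
see also \cite{GKO2}. The interpolation is modeled on the Kato--Seiler--Simon
inequality \cite[Chapter~4]{Simon}. To obtain convergence along all $N$ we
differentiate in the cutoff, as is customary for renormalization group flows
\cite{BK}.

\subsection{Final remarks}

\begin{remark}
Apart from elementary facts, we quote the construction of $\rhoo$ from
\cite{ORSW2}, which is needed to state the theorem, and three classical
estimates: \eqref{mult}, \eqref{Str} and \eqref{vdC} below.
\end{remark}

\begin{remark}
The number $\frac{15}7$ comes from a convenient choice of exponents and is not
optimal. We do not address the conjecture in \cite{Zine} that the dynamics exist
for all $\be^2<6\pi$.
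\end{remark}

Sections~\ref{SEC:2} and~\ref{SEC:3} contain the deterministic estimates and
Section~\ref{SEC:4} the probabilistic ones. Theorem~\ref{THM:main} is proved in
Section~\ref{SEC:5}.

\section{Preliminaries}\label{SEC:2}

\subsection{Notations}

From now on $0<\be^2<\frac{15}7\pi$. We set
\[
s=\tfrac9{14},\qquad\al=1-s=\tfrac5{14},\qquad\kk=\tfrac32\al=\tfrac{15}{28}.
\]
Since $\frac{\be^2}{4\pi}<\kk$, we can fix $a$ and $\al_0$ with
\begin{equation}\label{param}
\max\Big(\frac12,\frac{\be^2}{4\pi}\Big)<a<\frac32\al_0<\kk ,
\end{equation}
and we put $\dl=\al-\al_0>0$. We also fix an arbitrary $T\ge1$. Implicit
constants may depend on these parameters and on $\chi$, but never on $N$.

The spatial and space-time Fourier transforms are
\[
\ft f(n)=\int_{\T^2}f\,\overline{e_n}\,dx,\qquad
\F F(\tau,n)=\frac1{\sqrt{2\pi}}\int_\R e^{-it\tau}\ft F(t,n)\,dt .
\]
We give $\R\times\Z^2$ the product of Lebesgue measure and counting measure, and
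write $|A|$ for the measure of a set $A$. For $h\in\R^3$ and a function $f$ on
$\R\times\T^2$, let $D_hf=f(\cdot+h)-f$. Multiplication by $\ind_I$, for an
interval $I$, always refers to the time variable. We put
$\Pi_\infty=\mathrm{Id}$ and $\omega_n=(\frac34+|n|^2)^{1/2}$.

Comparison with an integral gives
\begin{equation}\label{log}
\sum_{|n|\le r}\jb n^{-2}=2\pi\log r+O(1),\qquad r\ge1 .
\end{equation}
In particular, $\gamma_N\les N^{\be^2/4\pi}\le N^a$.

\subsection{Function spaces and linear estimates}

We write $H^\kk_{t,x}$ for the isotropic Sobolev space $H^\kk(\R\times\T^2)$.
For $b\in\R$, let $Y^b$ be the space of tempered distributions on $\R\times\T^2$
with norm
\[
\|F\|_{Y^b}=\|\Ld^b\F F\|_{L^2(\R\times\Z^2)},\qquad
\Ld(\tau,n)=\jb n\jb{|\tau|-|n|}.
\]
This is the Fourier restriction space $X^{b,b}$ of the wave equation. Since
$\Ld$ is even, taking imaginary parts does not increase the norm. We abbreviate
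\[
Y=Y^{-\al},\qquad Y_0=Y^{-\al_0}.
\]
Then $L^2\subset Y_0\subset Y$, and $L^2$ is dense in both spaces. As
$\Ld\ge N/2$ wherever $\chi_N\ne1$,
\begin{equation}\label{proj}
\|(1-\Pi_N^j)F\|_Y\les N^{-\dl}\|F\|_{Y_0},\qquad j=1,2 .
\end{equation}

The next two lemmas are standard (compare \cite[Section~2.6]{Tao}), and we
include their proofs. In both, the operator is defined on $L^2$ and extended by
density.

\begin{lemma}\label{LEM:loc}
Let $0<b'\le b<\frac12$. For every bounded interval $I$,
\[
\|\ind_IF\|_{Y^{-b}}\les|I|^{b-b'}\|F\|_{Y^{-b'}} .
\]
\end{lemma}

\begin{proof}
The indicator of a half-line is a multiplier on $H^b(\R)$ for $0\le b<\frac12$
\cite{Str}. Hence, uniformly in $I$,
\begin{equation}\label{mult}
\|\ind_Ig\|_{H^b(\R)}\les\|g\|_{H^b(\R)} .
\end{equation}
The inequalities of H\"older and Sobolev give
$\|\ind_Ig\|_{L^2}\les|I|^b\|g\|_{H^b}$. By interpolation and duality,
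$\ind_I:H^{-b'}(\R)\to H^{-b}(\R)$ has norm $O(|I|^{b-b'})$. Now
$\jb{|\tau|-|n|}^{-b}=\max_\pm\jb{\tau\pm|n|}^{-b}$, so that
\[
\|F\|_{Y^{-b}}^2\sim\sum_\pm\sum_n\jb n^{-2b}
\big\|e^{\pm it|n|}\ft F(t,n)\big\|_{H^{-b}_t}^2 ,
\]
and likewise for $b'$. Apply the one-dimensional bound to each term.
\end{proof}

The forward solution of $\cL v=F$ is $v=\I F$, where
\[
\ft{\I F}(t,n)=\int_{-\infty}^te^{-\frac{t-t'}2}\,
\frac{\sin((t-t')\omega_n)}{\omega_n}\,\ft F(t',n)\,dt' .
\]
We shall use the Strichartz estimate
\begin{equation}\label{Str}
\|e^{\pm it|\nabla|}\phi\|_{L^{14/3}(J;L^{14}(\T^2))}\le C_J\|\phi\|_{H^s(\T^2)},
\end{equation}
valid on bounded intervals $J$. Indeed, $(q,r)=(\frac{14}3,14)$ satisfies
$\frac2q+\frac1r=\frac12$ and $\frac1q+\frac2r=1-s$. See \cite{KT} for $\R^2$;
the estimate passes to $\T^2$ by finite speed of propagation, as in
\cite[Section~3]{GKO}.

\begin{lemma}\label{LEM:lin}
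Let $F\in Y$ and $v=\I F$. Then $(v,\dt v)\in C(\R;\cH^s)$. For bounded
intervals $J$ and $|h|\le1$, we have
\begin{align}
\sup_t\|(v,\dt v)(t)\|_{\cH^s}+\|v\|_{L^2(J;L^{14}_x)}&\le C_J\|F\|_Y,
\label{lin1}\\
\|D_hv\|_{L^\infty_tL^2_x}&\les|h|^s\|F\|_Y .\label{lin2}
\end{align}
\end{lemma}

\begin{proof}
We have $\F v=\F F/P$, where $P=\prod_\pm\big(\frac12+i(\tau\pm\omega_n)\big)$.
Since $|P|\sim\jb{|\tau|-|n|}\jb{|\tau|+|n|}$,
\begin{equation}\label{lin3}
\jb{|\tau|-|n|}^s\big(\jb n^s|\F v|+\jb n^{s-1}|\F\dt v|\big)
\les\Ld^{-\al}|\F F| .
\end{equation}
Define $\phi^\pm_\ld$ by
$\ft{\phi^\pm_\ld}(n)=(2\pi)^{-1/2}(\ind_{\pm\tau>0}\F v)(\ld\pm|n|,n)$. Then
\[
v(t)=\sum_\pm\int_\R e^{it\ld}e^{\pm it|\nabla|}\phi^\pm_\ld\,d\ld,\qquad
\int_\R\|\phi_\ld^\pm\|_{H^s}\,d\ld
\les\|\jb\ld^s\phi^\pm_\ld\|_{L^2_\ld H^s_x}\les\|F\|_Y ,
\]
by $s>\frac12$ and \eqref{lin3}. The same argument applies to $\dt v$, with
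$H^{s-1}$ in place of $H^s$. Continuity follows by dominated convergence, and
\eqref{lin1} follows from Minkowski's inequality and \eqref{Str}.

For \eqref{lin2}, split $v=v_{\rm lo}+v_{\rm hi}$, where $v_{\rm lo}$ carries the
spatial frequencies $\jb n\le|h|^{-1}$. Then
\[
\|D_hv\|_{L^\infty_tL^2_x}
\le|h|\,\|\nabla_{t,x}v_{\rm lo}\|_{L^\infty_tL^2_x}
+2\|v_{\rm hi}\|_{L^\infty_tL^2_x}
\les|h|^s\sup_t\|(v,\dt v)(t)\|_{\cH^s}.\qedhere
\]
\end{proof}

By density, the causality of $\I$ persists on $Y$: for $F\in Y$ and
$0\le t\le T$,
\begin{equation}\label{causal}
\I(\ind_{[0,T]}F)=\I(\ind_{[0,t]}F)\quad\text{on }(-\infty,t]\times\T^2 .
\end{equation}

\section{Nonlinear analysis}\label{SEC:3}

Fix a smooth function $\eta:\R\to[0,1]$ which equals $1$ on $[0,T]$ and is
supported in $[-1,T+1]$. For real $F\in Y$, define
\[
\cE(F)=\eta(t)\,e^{-i\be\I F}.
\]

\begin{lemma}\label{LEM:exp}
For real $F,G\in Y$,
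\begin{align}
\|\cE(F)\|_{H^\kk_{t,x}}&\les(1+\|F\|_Y)^{6/7},\label{exp1}\\
\|\cE(F)-\cE(G)\|_{H^\kk_{t,x}}&\les(1+\|F\|_Y+\|G\|_Y)^{6/7}\,\|F-G\|_Y .
\label{exp2}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu=\frac67s=\frac{27}{49}$, and note that $\nu>\kk$. The difference
characterization of $H^\kk_{t,x}$ gives
\begin{equation}\label{Gag}
\begin{split}
\|f\|_{H^\kk_{t,x}}
&\sim\|f\|_{L^2}
+\Big(\int_{|h|\le1}\frac{\|D_hf\|_{L^2}^2}{|h|^{3+2\kk}}\,dh\Big)^{1/2}\\
&\les\|f\|_{L^2}+\sup_{0<|h|\le1}|h|^{-\nu}\|D_hf\|_{L^2}.
\end{split}
\end{equation}
Let $|h|\le1$ and $J=[-2,T+2]$. Since $|e^{iy}-e^{iy'}|\les|y-y'|^{6/7}$ for
real $y$ and $y'$, we have
$|D_h\cE(F)|\les\ind_J\,(|h|+|D_h\I F|^{6/7})$. By \eqref{lin2},
\begin{equation}\label{exp3}
\|D_h\cE(F)\|_{L^\infty_tL^{7/3}_x}\les|h|^\nu(1+\|F\|_Y)^{6/7}.
\end{equation}
As $J\times\T^2$ has finite measure, \eqref{Gag} and \eqref{exp3} give
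\eqref{exp1}.

Next put $w=\I(F-G)$ and $f_\ld=\cE(\ld F+(1-\ld)G)$, so that
\[
\cE(F)-\cE(G)=-i\be\int_0^1wf_\ld\,d\ld .
\]
We have $|wf_\ld|\le\ind_J|w|$ and
$|D_h(wf_\ld)|\le\ind_J\,(|D_hw|+|w|\,|D_hf_\ld|)$. H\"older's inequality with
$\frac12=\frac1{14}+\frac37$, followed by Lemma~\ref{LEM:lin} and \eqref{exp3},
yields
\begin{align*}
\|D_h(wf_\ld)\|_{L^2}
&\les\|D_hw\|_{L^\infty_tL^2_x}
+\|w\|_{L^2(J;L^{14}_x)}\|D_hf_\ld\|_{L^\infty_tL^{7/3}_x}\\
&\les|h|^\nu(1+\|F\|_Y+\|G\|_Y)^{6/7}\,\|F-G\|_Y .
\end{align*}
Also $\|wf_\ld\|_{L^2}\les\|F-G\|_Y$. Now \eqref{exp2} follows from \eqref{Gag}.
\end{proof}

\section{Stochastic objects}\label{SEC:4}

\subsection{Gibbs measure}

\begin{lemma}\label{LEM:Gibbs}
\textup{(i)} The measures $\rhoo_N$, $N\in\N$, converge in total variation to a
probability measure $\rhoo$ which is equivalent to $\muu$.

\textup{(ii)} The measure $\rhoo_N$ is invariant under \eqref{SGN}.
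\end{lemma}

\begin{proof}
Part (i) is \cite[Theorem~1.1]{ORSW2}, and holds for all $0<\be^2<4\pi$. Part
(ii) is the usual finite-dimensional fact. In real coordinates, the modes
$|n|\le N$ of \eqref{SGN} form the Langevin system
\[
dq=p\,dt,\qquad dp=-\nabla V(q)\,dt-p\,dt+\sqrt2\,dB,\qquad
V(q)=\tfrac12\|q\|_{H^1}^2-R_N(q),
\]
with $\nabla V$ smooth and globally Lipschitz. It preserves
$e^{-V(q)-|p|^2/2}\,dq\,dp$, because its Hamiltonian part and its
Ornstein--Uhlenbeck part both do. The other modes solve independent Langevin
equations with quadratic potentials, which preserve the corresponding factors
of $\muu$.
\end{proof}

\subsection{Stochastic convolution and its covariance}

In the rest of this section, $(u_0,v_0)$ has law $\muu$ and $\Psi$ solves
\eqref{Psi}. Then $\Psi$ is a stationary centered Gaussian process, and almost
surely
\begin{equation}\label{Psireg}
(\Psi,\dt\Psi)\in C(\R_+;\cH^{-\eps})\quad\text{for all }\eps>0 .
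\end{equation}
Indeed, Duhamel's formula and Doob's inequality bound
$\E\sup_{t\le T}\big(\jb n^2|\ft\Psi(t,n)|^2+|\dt\ft\Psi(t,n)|^2\big)$ uniformly
in $n$, and $\jb n^{-2-2\eps}$ is summable.

Define $c_n$ by $c_n(t-t')=\E[\ft\Psi(t,n)\overline{\ft\Psi(t',n)}]$. For $t>0$
it solves $c_n''+c_n'+\jb n^2c_n=0$, with $c_n(0)=\jb n^{-2}$ and $c_n'(0)=0$.
Therefore
\begin{equation}\label{cn}
c_n(t)=\frac{e^{-|t|/2}}{\jb n^2}
\Big(\cos(t\omega_n)+\frac{\sin(|t|\omega_n)}{2\omega_n}\Big),
\qquad|c_n(t)|\le\jb n^{-2},
\end{equation}
the inequality being Cauchy--Schwarz. For a finitely supported even function
$m:\Z^2\to\R$, put
\[
\G[m](t,x)=\frac1{4\pi^2}\sum_nm(n)\,c_n(t)\,e^{in\cdot x},\qquad
\G_N=\G[\chi_N^2].
\]
For space-time points $z$ and $z'$, we then have
\begin{equation}\label{cov}
\E\big[\Pi_N\Psi(z)\,\Pi_{N'}\Psi(z')\big]=\G[\chi_N\chi_{N'}](z-z').
\end{equation}

The next lemma is a weak, one-sided form of the covariance asymptotics in
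\cite{Zine}. We derive it from van der Corput's second derivative test
\cite[Theorem~5.9]{Tit}: if $\varphi$ is real and $C^2$, and
$|\varphi''|\sim\ld>0$ on an interval $I$ of length at most $\ell$, where
$\ell\ge1$, then
\begin{equation}\label{vdC}
\Big|\sum_{j\in I\cap\Z}e^{i\varphi(j)}\Big|\les\ell\ld^{1/2}+\ld^{-1/2}.
\end{equation}

\begin{lemma}\label{LEM:cov}
For $N\ge1$, $|t|\le T$ and $x\in\T^2$,
\[
\G_N(t,x)\le\frac1{2\pi}\log\min\Big(N,\frac T{|t|}\Big)+C .
\]
\end{lemma}

\begin{proof}
Let $r=\min(N,T/|t|)\ge1$ and $|n|_\infty=\max(|n_1|,|n_2|)$. By \eqref{cn} and
\eqref{log}, the terms with $|n|_\infty\le r$ contribute at most
$\frac1{2\pi}\log r+C$. If $r=N$ there are no other terms, so assume $r=T/|t|$.
The sine term in \eqref{cn} is $O(\jb n^{-3})$, which is summable. It remains to
bound $\sum_{\ell>r}|S^\pm_\ell|$, where
\[
S_\ell^\pm=\sum_{|n|_\infty=\ell}\frac{\chi_N(n)^2}{\jb n^2}\,
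e^{i(n\cdot x\pm t\omega_n)} .
\]

Cut the square $\{|n|_\infty=\ell\}$ into its eight half-sides. On each of them,
one coordinate is constant with modulus $\ell$, and the other, $j$, runs over
$\ell$ consecutive integers in $[0,\ell]$ or in $[-\ell,0]$. The amplitude
$\chi_N(n)^2\jb n^{-2}$ is monotone in $j$ and at most $\ell^{-2}$. The second
derivative of the phase in $j$ has modulus
\[
|t|\,\frac{\frac34+\ell^2}{(\frac34+\ell^2+j^2)^{3/2}}\sim\frac{|t|}\ell .
\]
Summation by parts, \eqref{vdC} and $|t|\le T$ give
\[
|S^\pm_\ell|\les\ell^{-2}\big((\ell|t|)^{1/2}+(\ell/|t|)^{1/2}\big)
\les|t|^{-1/2}\ell^{-3/2}.
\]
The sum over $\ell>r$ is $O((|t|r)^{-1/2})=O(1)$.
\end{proof}

\subsection{Imaginary Gaussian multiplicative chaos}

The chaos $\Ta_N$ in \eqref{vN} depends smoothly on the real parameter $N$. Set
$\dot\Ta_N=N\partial_N\Ta_N$. The following lemma is our only moment estimate on
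the chaos.

\begin{lemma}\label{LEM:spec}
Uniformly in $N\ge1$ and $(\tau,n)\in\R\times\Z^2$,
\[
\E\big|\F(\ind_{[0,T]}\dot\Ta_N)(\tau,n)\big|^2\les N^{2a-3}.
\]
\end{lemma}

\begin{proof}
By \eqref{cov} and the formula for a Gaussian characteristic function,
\[
\E\big[\Ta_N(z)\overline{\Ta_{N'}(z')}\big]
=\exp\big(\be^2\,\G[\chi_N\chi_{N'}](z-z')\big).
\]
Locally in $N$ and $N'$, only finitely many Gaussian variables are involved, so
we may differentiate under the expectation. Apply $NN'\partial_N\partial_{N'}$
and set $N'=N$. With $\dot\chi_N=N\partial_N\chi_N$, this gives
$\E[\dot\Ta_N(z)\overline{\dot\Ta_N(z')}]=\cC_N(z-z')$, where
\[
\cC_N=(\be^2U+\be^4V^2)\,Q,\qquad
U=\G[\dot\chi_N^2],\quad V=\G[\chi_N\dot\chi_N],\quad Q=e^{\be^2\G_N}.
\]

Fix $|t|\le T$; the norms below are in $x$. The symbol $\dot\chi_N$ is uniformly
bounded and supported in $\{N/2\le|k|\le N\}$. Hence \eqref{cn} and \eqref{log}
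give
\[
|\ft U(t,k)|\les N^{-2}\ind_{|k|\le N},\qquad
\|V\|_{L^2}^2\les N^{-2},\qquad
\|\nabla\G_N\|_{L^2}^2\les\log(2N).
\]
The second bound implies $|\ft{V^2Q}(t,n)|\les N^{-2}\|Q\|_{L^\infty}$. The third
bound and the identity $\nabla Q=\be^2Q\nabla\G_N$ imply
$\|Q\|_{H^1}\les\sqrt{\log(2N)}\,\|Q\|_{L^\infty}$. By the first bound and
Cauchy--Schwarz,
\begin{align*}
|\ft{UQ}(t,n)|&\les N^{-2}\sum_{|k-n|\le N}|\ft Q(t,k)|
\le N^{-2}\Big(\sum_{|k-n|\le N}\jb k^{-2}\Big)^{1/2}\|Q\|_{H^1}\\
&\les N^{-2}\log(2N)\,\|Q\|_{L^\infty}.
\end{align*}
In the last sum, the terms with $|k|\le N$ contribute $O(\log(2N))$, and the
other $O(N^2)$ terms are each at most $N^{-2}$. Lemma~\ref{LEM:cov} bounds
$\|Q\|_{L^\infty}$, and we conclude that, uniformly in $n$,
\begin{equation}\label{Chat}
|\ft{\cC_N}(t,n)|\les N^{-2}\log(2N)\,\min(N,T/|t|)^{\be^2/2\pi}.
\end{equation}

Let $p=\max(1,\frac{\be^2}{2\pi})$. The last factor in \eqref{Chat} is at most
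$N^{p-1}\min(N,T/|t|)$. Therefore
\begin{align*}
\E\big|\F(\ind_{[0,T]}\dot\Ta_N)(\tau,n)\big|^2
&=\int_0^T\!\!\int_0^Te^{-i\tau(t-t')}\,\ft{\cC_N}(t-t',n)\,dt\,dt'\\
&\les N^{p-3}\log^2(2N).
\end{align*}
This proves the lemma, since $p<2a$ by \eqref{param}.
\end{proof}

A bounded measurable function $W$ supported in $[0,T]\times\T^2$ acts by
multiplication from $H^\kk_{t,x}$ to $L^2\subset Y_0$. Let $\cZ$ be the closure
of the set of these operators in the operator norm
\[
\|W\|_\cZ=\sup\big\{\|Wf\|_{Y_0}:\|f\|_{H^\kk_{t,x}}\le1\big\}.
\]

\begin{proposition}\label{PROP:chaos}
Almost surely, $\ind_{[0,T]}\Ta_N$ converges in $\cZ$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Let $M,K,L$ range over $\{1,2,4,\dots\}$. For $M\le N\le2M$, put
\[
W_{M,N}=\ind_{[0,T]}(\Ta_N-\Ta_M)
=\int_M^N\ind_{[0,T]}\dot\Ta_\ld\,\frac{d\ld}\ld .
\]
Write $\zeta=(\tau,n)$, and consider the two partitions of $\R\times\Z^2$ given by
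\[
A_L=\{L\le\Ld(\zeta)<2L\},\qquad B_K=\{K\le\jb\zeta<2K\}.
\]
These sets have measure
\[
|A_L|\les\sum_{\jb n<2L}\frac L{\jb n}\les L^2,\qquad|B_K|\les K^3 .
\]
Let $P_A=\F^{-1}\ind_A\F$, and define
\[
X_{M,L,K}=\sup_{M\le N\le2M}\|P_{A_L}W_{M,N}P_{B_K}\|_{L^2\to L^2}.
\]

We bound this quantity in two ways. First,
$|W_{M,N}|\le\gamma_N+\gamma_M\les M^a$, so
\begin{equation}\label{op1}
X_{M,L,K}\les M^a .
\end{equation}
Second, on the Fourier side an operator $P_AWP_B$ has the integral kernel
$(2\pi)^{-3/2}\ind_A(\zeta)\F W(\zeta-\zeta')\ind_B(\zeta')$, and its norm is at
most the $L^2$ norm of this kernel. By Lemma~\ref{LEM:spec},
\begin{equation}\label{op2}
\begin{split}
\E X_{M,L,K}
&\les\int_M^{2M}\Big(\int_{A_L}\int_{B_K}
\E\big|\F(\ind_{[0,T]}\dot\Ta_\ld)(\zeta-\zeta')\big|^2\,d\zeta'\,d\zeta
\Big)^{1/2}\frac{d\ld}\ld\\
&\les M^a\,(L^2K^3M^{-3})^{1/2}.
\end{split}
\end{equation}
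Together, \eqref{op1} and \eqref{op2} give
$\E X_{M,L,K}\les M^a(L^2K^3M^{-3})^\theta$ for every $0\le\theta\le\frac12$.

By \eqref{param}, we can choose $\theta$ with
$\frac a3<\theta<\frac{\al_0}2<\frac\kk3$. Then
\begin{align*}
\E\sum_M\sup_{M\le N\le2M}\|W_{M,N}\|_\cZ
&\le\sum_{M,L,K}L^{-\al_0}K^{-\kk}\,\E X_{M,L,K}\\
&\les\sum_{M,L,K}M^{a-3\theta}L^{2\theta-\al_0}K^{3\theta-\kk}<\infty .
\end{align*}
The series on the left is thus almost surely finite. When it is finite,
$\ind_{[0,T]}\Ta_N$ is Cauchy in $\cZ$ as $N\to\infty$.
\end{proof}

\section{Well-posedness}\label{SEC:5}

\subsection{A deterministic global result}

We take the nonlinearity of \eqref{vN} as the unknown. For $\Ta\in\cZ$ and
$N\in[1,\infty]$, consider the equation
\begin{equation}\label{eqF}
F=\Im\big[\Ta\,\cE(\Pi_N^2F)\big].
\end{equation}

To relate it to \eqref{vN}, suppose that $N<\infty$ and that $\Ta$ is a bounded
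function supported in $[0,T]\times\T^2$. The problem
\begin{equation}\label{eqv}
\cL v=-\Pi_N\Im(\Ta e^{i\be\Pi_Nv}),\qquad(v,\dt v)|_{t=0}=0,
\end{equation}
is a finite system of ordinary differential equations with a globally Lipschitz
right-hand side, so it has a unique global solution. Put
$F=\Im(\Ta e^{i\be\Pi_Nv})$, extended by zero outside $[0,T]$. Then
$F\in L^2$, and Duhamel's formula reads
\begin{equation}\label{vF}
v=-\I\Pi_NF .
\end{equation}
Since $\eta=1$ on $[0,T]$, this $F$ solves \eqref{eqF}.

\begin{proposition}\label{PROP:gwp}
For each $\Ta\in\cZ$ and $N\in[1,\infty]$, equation \eqref{eqF} has exactly one
real solution $F\in Y$. If $F_j$ is the solution for $(\Ta^j,N_j)$ and
$\|\Ta^j\|_\cZ\le A$ for $j=1,2$, then $\|F_j\|_{Y_0}\le C_A$ and
\begin{equation}\label{stab}
\|F_1-F_2\|_Y\le C_A\big(\|\Ta^1-\Ta^2\|_\cZ+N_1^{-\dl}+N_2^{-\dl}\big).
\end{equation}
\end{proposition}

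\begin{proof}
We first prove the two bounds for arbitrary real solutions $F_1,F_2\in Y$.
Implicit constants may depend on $A$.

\medskip\noindent
{\bf $\bullet$ Step 1: a priori bound.}\quad
By \eqref{eqF} and \eqref{exp1},
\[
\|F_j\|_Y\le\|F_j\|_{Y_0}\les(1+\|F_j\|_Y)^{6/7}.
\]
The exponent is less than one, so $\|F_j\|_{Y_0}\les1$.

\medskip\noindent
{\bf $\bullet$ Step 2: stability and uniqueness.}\quad
Every $\Ta\in\cZ$ is local in time: $\Ta f=\ind_{[0,T]}\Ta f$, and
$\ind_I\Ta f=0$ whenever $f$ vanishes on $I\times\T^2$. This is clear for bounded
functions, and passes to the closure by Lemma~\ref{LEM:loc}. In particular,
$F_j=\ind_{[0,T]}F_j$.

Let $\varrho$ be the expression in parentheses in \eqref{stab}, and put
\[
d(t)=\|\ind_{[0,t]}(F_1-F_2)\|_Y,\qquad0\le t\le T .
\]
Fix $I=[t',t]\subset[0,T]$ and let $G_j=\Pi_{N_j}^2\ind_{[0,t]}F_j$. Step~1,
Lemma~\ref{LEM:loc} and \eqref{proj} give
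\[
\|G_j\|_Y\les1,\qquad\|G_1-G_2\|_Y\les d(t)+\varrho .
\]
By \eqref{causal}, the functions $\cE(\Pi_{N_j}^2F_j)$ and $\cE(G_j)$ agree on
$I\times\T^2$. Locality then gives $\ind_IF_j=\ind_I\Im[\Ta^j\cE(G_j)]$. Using
Lemma~\ref{LEM:loc} with $(b,b')=(\al,\al_0)$, and then Lemma~\ref{LEM:exp}, we
obtain
\[
d(t)-d(t')\le\|\ind_I(F_1-F_2)\|_Y
\les|I|^\dl\,\|\Ta^1\cE(G_1)-\Ta^2\cE(G_2)\|_{Y_0}
\les|I|^\dl\,(d(t)+\varrho).
\]
The constant does not depend on $I$. Hence there is $c_A>0$ such that
$d(t)\le2d(t')+\varrho$ whenever $0\le t-t'\le c_A$. Starting from $d(0)=0$, a
finite number of such steps gives $d(T)\les\varrho$. This is \eqref{stab}, and
it implies uniqueness.

\medskip\noindent
{\bf $\bullet$ Step 3: existence.}\quad
Choose bounded functions $\Ta^k$, supported in $[0,T]\times\T^2$, which converge
to $\Ta$ in $\cZ$. Put $N_k=\min(N,k)$. As explained before the proposition,
\eqref{eqF} has a solution $F_k$ for $(\Ta^k,N_k)$. If $N=\infty$, this sequence
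is Cauchy in $Y$ by \eqref{stab}. The same holds if $N<\infty$, because the terms
$N_j^{-\dl}$ are not needed in Step~2 when $N_1=N_2$. Let $F$ be the limit. Then
$\Pi_{N_k}^2F_k\to\Pi_N^2F$ in $Y$, and \eqref{exp2} allows us to pass to the
limit in \eqref{eqF}.
\end{proof}

\subsection{Proof of Theorem \ref{THM:main}}

\noindent
{\bf $\bullet$ Convergence.}\quad
Since $\rhoo$ is equivalent to $\muu$, we may assume for this part that the data
have law $\muu$. Fix $T\in\N$, and work on the event of probability one on which
\eqref{Psireg} holds and $\ind_{[0,T]}\Ta_N$ converges in $\cZ$
(Proposition~\ref{PROP:chaos}). Call the limit $\Ta$.

Let $F_N$ and $F$ solve \eqref{eqF} for $(\ind_{[0,T]}\Ta_N,N)$ and
$(\Ta,\infty)$, respectively. By \eqref{vN} and \eqref{vF}, we have
$u_N=\Psi-\I\Pi_NF_N$ on $[0,T]$. Define
\[
u=\Psi-\I F\quad\text{on }[0,T].
\]
Proposition~\ref{PROP:gwp} and \eqref{proj} show that $\Pi_NF_N\to F$ in $Y$. By
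Lemma~\ref{LEM:lin},
\[
\sup_{0\le t\le T}\|(u_N-u,\dt u_N-\dt u)(t)\|_{\cH^s}\longrightarrow0 .
\]
Together with \eqref{Psireg}, this gives convergence in $C([0,T];\cH^{-\eps})$
for all $\eps>0$. The solutions $u_N$ do not depend on $T$, so the limits for
different $T\in\N$ agree and define $u$ on $\R_+$.

\medskip\noindent
{\bf $\bullet$ Invariance.}\quad
Let $t\ge0$, and let $\varphi$ be bounded and continuous on $\cH^{-\eps}$. Write
$\vec u=(u,\dt u)$, and indicate the law of the data by a subscript on $\E$.
Then, with $N\in\N$,
\[
\E_{\rhoo}\,\varphi(\vec u(t))
=\lim_N\E_{\rhoo}\,\varphi(\vec u_N(t))
=\lim_N\E_{\rhoo_N}\varphi(\vec u_N(t))
=\lim_N\int\varphi\,d\rhoo_N
=\int\varphi\,d\rhoo .
\]
The first equality is dominated convergence. The second and fourth follow from
Lemma~\ref{LEM:Gibbs}\,(i), and the third from Lemma~\ref{LEM:Gibbs}\,(ii).
Hence $\vec u(t)$ has law $\rhoo$.\qed

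\begin{remark}[Data of law $\rhoo_N$]\label{RMK:data}
As in the proof in \cite{Zine}, we have given all the $u_N$ the same initial
data. The convergence also holds when the data of $u_N$, $N\in\N$, have law
$\rhoo_N$ and are coupled as follows.

We have $R_N(u_0)=\frac{2\pi}\be\Re\ft{\Ta_N}(0,0)$. Under $\muu$, the bound
\eqref{Chat} at $(t,n)=(0,0)$ gives
\[
\E|N\partial_NR_N|^2\les N^{\frac{\be^2}{2\pi}-2}\log(2N).
\]
Thus $\E\int_1^\infty|\partial_NR_N|\,dN<\infty$, and $R_N$ converges
$\muu$-almost everywhere. The constants $Z_N$ have a positive finite limit
\cite[Theorem~1.1]{ORSW2}, so the densities $p_N=d\rhoo_N/d\muu$ converge almost
everywhere to $p=d\rhoo/d\muu$.

Now use a standard coupling \cite{Tho}. Let $q_0=0$ and $q_k=\inf_{N\ge k}p_N$,
so that $q_k\uparrow p$. Choose $(K,X)$ with
$\mathbb P(K=k,\,X\in\cdot\,)=(q_k-q_{k-1})\,d\muu$ for $k\ge1$. Put $X_N=X$ if
$K\le N$, and otherwise sample $X_N$ from the normalization of
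$(p_N-q_N)\,d\muu$. Then $X$ has law $\rhoo$ and $X_N$ has law $\rhoo_N$. Almost
surely $X_N=X$ for all large $N$, so the solutions of \eqref{SGN} with data $X_N$
converge almost surely to the solution $u$ with data $X$.
\end{remark}

\end{document}
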